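\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{framed}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\congest}{\textsf{CONGEST}}
\newcommand{\local}{\textsf{LOCAL}}
\newcommand{\header}[1]{\emph{\underline{#1}}}

\title{Faster Distributed Load Balancing on Unrelated Machines,\\
with Tight Bounds for Sparse Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider \emph{load balancing on unrelated machines} in the \congest{}
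model. Jobs and machines form a bipartite network with $N$ nodes, job $j$ has
an arbitrary size $s_{ij}$ on machine $i$, and the largest machine load is to
be minimized. Bernstein, Gupta and Wang recently gave a $(2+\eps)$-approximation
in $\poly(\log N/\eps)$ rounds. Their algorithm uses
$\widetilde O(\eps^{-8}\log^5N)$ rounds to find a fractional solution, which
it then rounds.

\medskip
We obtain the same ratio, with high probability, in $O(\eps^{-3}\log^2N)$
rounds. For every fixed $\eps$ we obtain it in $O(\log N\cdot\log 2A)$ rounds
on networks of arboricity at most $A$. This is optimal for bounded arboricity,
since every constant approximation needs $\Omega(\log N)$ rounds on trees. The
fractional part of the algorithm is deterministic and takes
$O(\eps^{-2}\log N\cdot\log(A/\eps))$ rounds.

\medskip
The rounding rests on a matching theorem. Given a fractional bipartite matching
that covers one side and loads each node of the other side to at most $1-\eps$,
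we find an integral matching that covers the first side in $O(\log N)$ rounds,
for every fixed $\eps$ and for arbitrary degrees.
\end{abstract}

\section{Introduction}

An instance of \emph{load balancing} is a bipartite graph $G=(J\cup M,E)$ of
\emph{jobs} and \emph{machines}, with a size $s_{ij}>0$ on each edge. Every job
must be placed on an adjacent machine. The \emph{load} of a machine is the sum
of the sizes of the jobs placed on it, and $\lambda^*$ denotes the least
possible maximum load. On \emph{unrelated machines} nothing is assumed about
the sizes. In the special case of \emph{restricted assignment}, a job has the
same size on all of its machines. The classical centralized result for
unrelated machines is a $2$-approximation by LP rounding~\cite{LST90,ST93}.

\paragraph{Distributed Model.}
We work in the \congest{} model~\cite{Pel00}, with $G$ as the network. There
are at most $N$ nodes. Time is divided into rounds, an edge carries $O(\log N)$
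bits per round, and local computation is free. A node starts out knowing the
sizes on its own edges.

\paragraph{Distributed Load Balancing.}
Bernstein, Gupta and Wang~\cite{BGW26} gave the first polylogarithmic
algorithm for unrelated machines. It finds a $(1+\eps)$-approximate fractional
assignment and a $(2+\eps)$-approximate integral one. As they observe, a ratio
below $2$ needs polynomially many rounds~\cite{AKO18}. They state their running
time as $\poly(\log N/\eps)$. The fractional part tries
$O(\eps^{-2}\log N)$ offsets, tries $O(\eps^{-2}\log N)$ target loads for each
offset, and solves an LP in $\widetilde O(\eps^{-4}\log^3N)$ rounds for each
target. This makes $\widetilde O(\eps^{-8}\log^5N)$ rounds. For restricted
assignment with maximum degree $d$, the fractional problem takes only
$O(\eps^{-2}\log N\log d)$ rounds~\cite{ALPZ21}.
\begin{quote}
Question 1: \emph{Can unrelated machines be handled as quickly as restricted
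assignment?}
\end{quote}

\paragraph{Distributed Rounding.}
Rounding amounts to finding a matching that covers \emph{all} jobs in an
auxiliary graph with expansion $1+\eps$~\cite{ST93,Li23}. It suffices to
eliminate augmenting paths of length $k=O(\eps^{-1}\log N)$. The
$O(k^3\log N)$-round routine used for this purpose in~\cite{HKPR18,ABL20} takes
$O(\eps^{-3}\log^4N)$ rounds. Even a routine that halves the number of
unmatched jobs in $O(k)$ rounds would give only $O(\log^2N)$ for fixed $\eps$.
\begin{quote}
Question 2: \emph{Can a fractional assignment be rounded in $O(\log N)$ rounds?}
\end{quote}
We show that the answer to the first question is yes, and that the answer to
the second is yes for every fixed $\eps$.

\subsection{Our Contributions}

Let $A$ be an upper bound on the arboricity of $G$ that is known to all nodes.
One may always take $A=N$. A bound on the degrees of either side also serves,
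and $A=O(1)$ for planar graphs and for graphs with a fixed excluded minor.

\paragraph{First Contribution: Fractional Load Balancing}
\begin{theorem}[Informal version of Theorem~\ref{thm:frac}]
A $(1+\eps)$-approximate fractional assignment on unrelated machines can be
computed deterministically in $O(\eps^{-2}\log N\cdot\log(A/\eps))$ rounds.
\end{theorem}

\paragraph{Second Contribution: Integral Load Balancing}
\begin{theorem}[Informal version of Theorems~\ref{thm:main} and~\ref{thm:lower}]
\label{thm:intro}
A $(2+\eps)$-approximate integral assignment on unrelated machines can be
computed with high probability
\begin{enumerate}[nosep,label=(\alph*)]
\item in $O(\eps^{-3}\log^2N)$ rounds, for every $\eps$ and every network;
\item in $O(\log N\cdot\log 2A)$ rounds, for every fixed $\eps$.
\end{enumerate}
Every constant approximation needs $\Omega(\log N)$ rounds on trees. Hence, for
fixed $\eps$ and bounded arboricity, the round complexity is $\Theta(\log N)$.
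\end{theorem}

The tight bound covers all instances in which each job has a bounded number of
eligible machines, however many jobs a machine sees. As in~\cite{BGW26}, the
nodes need no estimate of $\lambda^*$ or of the range of the sizes.

\begin{remark}
For unbounded arboricity a factor of $\log A$ separates our upper and lower
bounds, and we have not been able to close this gap. The constant in part (b)
is $2^{\poly(1/\eps)}$. Our rounding is randomized, whereas the theorem
of~\cite{BGW26} is deterministic.
\end{remark}

\subsection{Our Techniques}

\textbf{Fractional Load Balancing.}
Suppose first that a target load is given. Each machine keeps a price $p_i$,
and job $j$ splits itself in proportion to $(p_is_{ij})^{-q}$. This is the
exponentiated proportional allocation of Cohen and Panigrahi~\cite{CP23}, who
show that a Sinkhorn-like update of the machine parameters converges. We need
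a rate of convergence that holds at every node. In our version a machine raises
its price only when overloaded, and stays slightly overloaded afterwards. Weak
duality then bounds every price by $O(N/\eps)$. The losses that a given job
suffers from price increases telescope, so the average of the iterates nearly
covers every job.

\header{Bisection without Agreement.}
The nodes do not know $\lambda^*$, and they cannot agree on whether a guess has
succeeded. We let each machine keep its own upper bound, and test a target
derived from the largest bound nearby. A failure proves that all bounds close
to it were already good. Near a failure we therefore keep the old solution, and
we join it to the new one by the interpolation of~\cite{BGW26}. Each phase
shrinks the logarithm of the approximation ratio by a constant factor. Early
phases need little accuracy, so the whole search costs as much as its last test.

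\medskip\noindent
\textbf{Rounding.}
A fractional matching with slack defines an alternating random walk, as in the
algorithm of Goel, Kapralov and Khanna~\cite{GKK13} for regular graphs. The
probability of being at a given vertex after $t$ steps is at most $(1-\eps)^t$,
even when summed over all starting points. This gives
Theorem~\ref{thm:intro}(a) quickly.

\header{Building Long Paths from Short Pieces.}
For part (b) we cannot afford many phases of long augmenting paths. We reduce
to constant degree and choose well-separated jobs, called \emph{hubs},
throughout the graph. Every hub prepares a route of constant length to a free
position or to the route of another hub, whether or not an unmatched job will
use it. A well-separated batch of unmatched jobs does the same. By the Lov\'asz
Local Lemma the routes can be chosen so that they meet only end to start, and
then all of them can be applied at once. In this way the problem reduces to a
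constant number of Local Lemma instances of constant degree.

\subsection{Related Work}

\textbf{Distributed Load Balancing.}
Work before~\cite{BGW26} concerns restricted assignment. For unit sizes,
Czygrinow, Han\'ckowiak, Szyma\'nska and Wawrzyniak~\cite{CHSW16} gave a
$2$-approximation in $O(d^5)$ rounds. Halld\'orsson, K\"ohler, Patt-Shamir and
Rawitz~\cite{HKPR18} reached polylogarithmic time with ratio
$O(\log N/\log\log N)$. Assadi, Bernstein and Langley~\cite{ABL20} obtained a
constant ratio in $O(\log^5N)$ \congest{} rounds. The fractional bound quoted
above is due to Ahmadian, Liu, Peng and Zadimoghaddam~\cite{ALPZ21}. Agrawal,
Mirrokni and Zadimoghaddam~\cite{AMZ18} used proportional allocation for
distributed matching.

\medskip\noindent
\textbf{Matchings that Cover One Side.}
Suppose the degrees on one side of a bipartite graph exceed those on the other
by a factor $\gamma>1$. Brandt, Maus, Narayanan, Schager and
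Uitto~\cite{BMNSU25} cover the first side in $O(\log_\gamma N)$ deterministic
rounds of the \local{} model, where messages are unbounded. Maus, Nolin and
Schager~\cite{MNS26} give \congest{} algorithms for $\gamma\ge50$. Bernshteyn,
Bowen and Weilacher~\cite{BBW26} study measurable versions, and use the Local
Lemma when $\gamma$ is large. With uniform weights, our
Theorem~\ref{thm:matching} gives $O(\log N)$ randomized \congest{} rounds for
every fixed $\gamma>1$.

\section{Solving Fractional Load Balancing}

\subsection{Formal Problem Definitions}

All nodes know $N$, $A$ and $\eps$. We assume that no node is isolated, and
that every size is a floating-point number of $O(\log N)$ bits. The ratio of
two sizes may thus be exponential in $N$. We also assume that $1/\eps\ge2$ is
an integer and that $\eps=\Omega(1/N)$. For smaller $\eps$ the fractional bound
exceeds the $O(N^2)$ rounds needed to collect each component at one node and
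solve it exactly. Nodes compute with real numbers locally, but send only
integers. ``With high probability'' means with probability $1-N^{-c}$ for any
desired constant $c$.

\begin{defn}[Fractional solution]
A \emph{$\beta$-solution} consists of numbers $x_{ij}\ge0$ for $(i,j)\in E$ and
bounds $U_i\ge 0$ for $i\in M$, each known to machine $i$, such that
\begin{enumerate}[nosep,label=(\roman*)]
\item $\sum_ix_{ij}\ge1$ for every job $j$;
\item $\sum_js_{ij}x_{ij}\le U_i$ for every machine $i$, and $x_{ij}=0$ whenever
$s_{ij}>U_i$;
\item $U_i\le e^\beta\lambda^*$ for every machine $i$.
\end{enumerate}
\end{defn}

\begin{theorem}[Fractional Load Balancing]\label{thm:frac}
There is a deterministic \congest{} algorithm that computes an
$(\eps/2)$-solution in $O(\eps^{-2}\log N\cdot\log(A/\eps))$ rounds. In
particular, all loads and all sizes in the support are at most
$(1+\eps)\lambda^*$.
\end{theorem}

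As a preliminary step we give each edge an \emph{owner} among its endpoints,
using the peeling of Barenboim and Elkin~\cite{BE10}. In each round, every node
with at most $4A$ remaining edges takes these edges and leaves, with ties broken
by identifiers. Every subgraph has average degree below $2A$, so at least half
of the remaining nodes leave. After $O(\log N)$ rounds every edge has an owner,
and each node owns at most $4A$ edges.

\subsection{Testing Given Targets}

\begin{lemma}[\texttt{Test}]\label{lem:test}
Let $\delta\in[\eps/64,\ln N]$, and let each machine $i$ hold a target $L_i$
that is an integer power of $e^\delta$, with an exponent of $O(\log N)$ bits.
There is a deterministic algorithm that runs for
\[
R(\delta)=O\Big(\Big(1+\frac{\ln(A/\eps)}{\delta}\Big)\frac{\ln N}{\delta}\Big)
\]
rounds and computes values $y_{ij}\ge0$, known to both endpoints. Say that job
$j$ \emph{rejects} if $\sum_iy_{ij}<1$. Then:
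\begin{enumerate}[nosep,label=(\alph*)]
\item $\sum_js_{ij}y_{ij}\le e^{6\delta}L_i$ for every machine $i$, and
$y_{ij}=0$ whenever $s_{ij}>L_i$.
\item If $j$ rejects, some machine $i$ within distance $R(\delta)$ of $j$ has
$L_i<\lambda^*$.
\end{enumerate}
\end{lemma}

\subsubsection{The Algorithm and Description}

Put
\[
\delta_0=\min\{\delta,1\},\qquad \Delta=\frac{8A}{\delta_0},\qquad
q=\max\Big\{1,\frac{\ln\Delta}{\delta}\Big\},\qquad
T=\Big\lceil\frac{q\ln(N/\delta_0)}{\delta}\Big\rceil .
\]
Let $a_{ij}=s_{ij}/L_i$, and call an edge \emph{allowed} if $a_{ij}\le1$. A job
is \emph{wide} if more than $4A/\delta_0$ of its allowed edges are owned by
machines. A job is \emph{active} if it is not wide and has an allowed edge. An
active job has at most $\Delta$ allowed edges. In Step 2 and its analysis, sums
and minima range over the allowed edges of active jobs.

\begin{framed}
\noindent\textbf{Algorithm 1:} \texttt{Test}$(L,\delta)$
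\begin{enumerate}[nosep]
\item Machines announce their targets. Each wide job sets
$y_{ij}=\delta_0/(4A)$ on its allowed edges that are owned by machines.
\item Each machine starts at level $k_i^0=0$. Write
$w^t_{ij}=e^{-\delta k^t_i}a_{ij}^{-q}$ and $Z_j^t=\sum_iw^t_{ij}$. For
$t=0,\dots,T-1$:
\begin{enumerate}[nosep]
\item Each active job rounds $Z^t_j$ up to an integer power $\widehat Z^t_j$ of
$e^\delta$ and announces the exponent.
\item Each machine chooses and announces the least integer
$k_i^{t+1}\ge k_i^t$ for which
$\sum_ja_{ij}w_{ij}^{t+1}/\widehat Z_j^t\le e^{3\delta}$.
\end{enumerate}
\item On the allowed edges of active jobs, set
$y_{ij}=\frac{e^{2\delta}}{T}\sum_{t<T}w_{ij}^{t+1}/\widehat Z_j^t$. All values
not yet set are zero.
\end{enumerate}
\end{framed}

The algorithm takes $2T+O(1)$ rounds, which is the stated bound. A level rises
by at most $1+\delta^{-1}\ln N$ per iteration, so every integer sent has
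absolute value at most $\poly(N)$.

\subsubsection{Analysis of Algorithm 1}

Let $F_i^t=\sum_ja_{ij}w_{ij}^t/Z_j^t$. This is the relative load of machine $i$
when every active job splits itself in proportion to $w^t$. Define the
\emph{price} $p_i^t=e^{\delta k_i^t/q}$, so that
$w_{ij}^t=(p_i^ta_{ij})^{-q}$.

\begin{claim}\label{clm:over}
If $k_i^t>0$, then $F_i^t\ge e^{2\delta}$.
\end{claim}
\begin{proof}
Levels never fall, so $Z_j^{t+1}\le Z_j^t\le\widehat Z_j^t$. If
$k_i^{t+1}=k_i^t$, it follows that $F_i^{t+1}\ge F_i^t$. If $k_i^{t+1}>k_i^t$,
minimality in Step 2(b) gives
$F_i^{t+1}\ge\sum_ja_{ij}w_{ij}^{t+1}/\widehat Z_j^t>e^{2\delta}$. The claim
follows by induction.
\end{proof}

\begin{claim}\label{clm:price}
If $L_i\ge\lambda^*$ for all machines, then $p_i^t\le N/\delta_0$ for all $i$
and $t$.
\end{claim}
\begin{proof}
We omit the superscript $t$. For an active job $j$, Jensen's inequality gives
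\[
\Big(\sum_i\frac{w_{ij}}{Z_j}\,p_ia_{ij}\Big)^q
\le\sum_i\frac{w_{ij}}{Z_j}(p_ia_{ij})^q
\le\frac{\Delta}{Z_j}\le\Delta\cdot\min_i(p_ia_{ij})^q .
\]
Take $q$-th roots, use $\Delta^{1/q}\le e^\delta$, and sum over the active jobs:
\[
\sum_ip_iF_i\le e^\delta\sum_j\min_ip_ia_{ij}\le e^\delta\sum_ip_i .
\]
The last inequality holds because an optimal assignment uses only allowed
edges and has relative load at most $1$ on each machine. Let $P_+$ be the total
price of the machines of positive level. All other prices equal $1$, so
Claim~\ref{clm:over} yields $e^{2\delta}P_+\le e^\delta(P_++N)$. Hence
$P_+\le N/(e^\delta-1)\le N/\delta_0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:test}]
Only allowed edges are used. A machine owns at most $4A$ edges, so wide jobs
give it relative load at most $\delta_0$. By Step 2(b), active jobs give it at
most $e^{5\delta}$. Since $e^{5\delta}+\delta_0\le e^{6\delta}$, part (a) holds.

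For (b), suppose first that $L_i\ge\lambda^*$ for all machines. Then every job
is wide or active, and wide jobs do not reject. For an active job,
Claim~\ref{clm:price} gives
$Z_j^T/Z_j^0\ge(N/\delta_0)^{-q}\ge e^{-\delta T}$. By the inequality of
arithmetic and geometric means,
\[
\sum_iy_{ij}=\frac{e^{2\delta}}T\sum_{t<T}\frac{Z_j^{t+1}}{\widehat Z_j^t}
\ge\frac{e^{\delta}}T\sum_{t<T}\frac{Z_j^{t+1}}{Z_j^t}
\ge e^\delta\Big(\frac{Z_j^T}{Z_j^0}\Big)^{1/T}\ge1 .
\]
So no job rejects. This argument is valid for arbitrary real targets.

Now suppose only that $L_i\ge\lambda^*$ within distance $R(\delta)$ of $j$.
Replace every target by $\max\{L_i,\lambda^*\}$. This changes no input within
distance $R(\delta)$ of $j$, so it does not change the output at $j$. Hence $j$
does not reject.
\end{proof}

\subsection{Searching for the Targets}

The next algorithm improves a $\beta$-solution. Its third step is the
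interpolation of~\cite{BGW26}.

\begin{framed}
\noindent\textbf{Algorithm 2:} \texttt{Improve}$(x,U,\beta)$, with
$\delta=\beta/32$ and $r=\lceil1/\delta\rceil$
\begin{enumerate}[nosep]
\item Each machine $i$ lets $L_i$ be
$e^{-\beta/2}\max\{U_k:k\in M,\ \dist_G(i,k)\le R(\delta)+2r\}$, rounded up to
an integer power of $e^\delta$.
\item Compute $y=\texttt{Test}(L,\delta)$. Let $J_0$ be the set of rejecting jobs.
\item Put $\theta_j=\max\{0,\,1-\dist_G(j,J_0)/(2r)\}$ and
$x'_{ij}=\theta_jx_{ij}+(1-\theta_j)y_{ij}$.
\item If $\theta_j=0$ for all neighbors $j$ of machine $i$, put
$U_i'=e^{7\delta}L_i$. Otherwise put
$U_i'=\max\{e^\delta U_i,\,e^{7\delta}L_i\}$.
\end{enumerate}
\end{framed}

The maximum in Step 1 is positive, because every machine is within distance $2$
of a machine with positive load. To carry out that step, each machine with
$U_k>0$ rounds its own value, and then all nodes forward the largest exponent
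they have seen for $R(\delta)+2r$ rounds. Step 3 is a breadth-first search of
depth $2r$. So Algorithm 2 takes $O(R(\delta))$ rounds.

\begin{lemma}\label{lem:improve}
If $(x,U)$ is a $\beta$-solution with $\eps/2\le\beta\le\ln N$, then $(x',U')$
is a $(3\beta/4)$-solution.
\end{lemma}
\begin{proof}
A rejecting job has $\theta_j=1$. Every other job is covered by both $x$ and
$y$. This gives (i).

Fix a machine $i$, and let $\theta^-$ and $\theta^+$ be the least and greatest
values of $\theta_j$ among its neighbors. Then
$\theta^+-\theta^-\le1/r\le\delta$, and
\[
\sum_js_{ij}x'_{ij}\le\theta^+U_i+(1-\theta^-)e^{6\delta}L_i .
\]
If $\theta^+=0$, the right side is at most $U_i'$. Otherwise it is at most
$(1+\delta)\max\{U_i,e^{6\delta}L_i\}\le U_i'$. An edge used by $x'$ has size at
most $L_i$ in the first case, and at most $\max\{U_i,L_i\}$ in the second. This
gives (ii).

For (iii), we have $L_i\le e^{\delta+\beta/2}\lambda^*$, and so
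$e^{7\delta}L_i\le e^{3\beta/4}\lambda^*$. It remains to bound $e^\delta U_i$
when $\theta^+>0$. In this case some rejecting job is within distance $2r$ of
$i$. By Lemma~\ref{lem:test}(b), some machine $k$ within distance
$R(\delta)+2r$ of $i$ has $L_k<\lambda^*$. Step 1 ensures
$L_k\ge e^{-\beta/2}U_i$. Therefore
$e^\delta U_i\le e^{\delta+\beta/2}\lambda^*\le e^{3\beta/4}\lambda^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:frac}]
Place each job on a machine where it is smallest, and let $U_i$ be the
resulting load. Each size used is at most $\lambda^*$, so this is a
$(\ln N)$-solution. Apply Lemma~\ref{lem:improve} until $\beta\le\eps/2$. The
values of $\delta$ decrease geometrically, are known to all nodes, and stay
above $\eps/64$. Hence the bounds $R(\delta)$ sum to
$O(\eps^{-2}\log N\cdot\log(A/\eps))$.
\end{proof}

\section{Rounding to an Integral Solution}

We reduce rounding to the following matching problem.

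\begin{defn}[Matching with slack]
An instance of \emph{matching with slack $\eps$} is a bipartite network $H$ of
\emph{jobs} and \emph{slots}, with at most $n$ nodes, and edge weights
$z_{\sigma j}\ge0$ such that
\[
\sum_\sigma z_{\sigma j}=1\ \text{ for each job }j,\qquad
\sum_jz_{\sigma j}\le1-\eps\ \text{ for each slot }\sigma .
\]
Each job knows its own weights. The goal is a matching that covers all jobs.
\end{defn}

\begin{theorem}[Matching with Slack]\label{thm:matching}
Matching with slack $\eps$ can be solved in \congest{}, with probability
$1-n^{-c}$ for any constant $c$,
\begin{enumerate}[nosep,label=(\alph*)]
\item in $O(\eps^{-3}\log^2n)$ rounds, and
\item in $2^{\poly(1/\eps)}\log n$ rounds.
\end{enumerate}
\end{theorem}

We prove this in Section~\ref{sec:matching}. Our main result follows from it by
the slot construction of Shmoys and Tardos~\cite{ST93}, with slots that are not
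quite full, as in Li~\cite{Li23}.

\begin{theorem}[Integral Load Balancing]\label{thm:main}
There is a randomized \congest{} algorithm that, with high probability, assigns
every job to a machine so that all loads are at most $(2+\eps)\lambda^*$. Its
number of rounds is
\[
O\big(\eps^{-2}\log N\cdot\log(A/\eps)\big)
+\min\big\{O(\eps^{-3}\log^2N),\ 2^{\poly(1/\eps)}\log N\big\}.
\]
\end{theorem}
\begin{proof}
Compute $x$ by Theorem~\ref{thm:frac}, and put $U=(1+\eps)\lambda^*$. Cap each
$x_{ij}$ at $1$ and round it up to a multiple of $\eps/N$. All jobs remain
covered, the support does not change, and all loads are at most $(1+\eps)U$.

Each machine $i$ lays intervals of lengths $x_{ij}$ end to end, in
non-increasing order of $s_{ij}$. It cuts the result into slots of length
$1-\eps$, the last of which may be shorter. A job is adjacent to the slots that
it overlaps in positive length. It learns these lengths, which are multiples of
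$\eps/N$, and scales them down to sum to $1$. This is an instance of matching
with slack $\eps$. A job meets at most three slots of any machine. So we may
take $n=4N^2$, and one round on $H$ takes $O(1)$ rounds on $G$.

Apply Theorem~\ref{thm:matching}, and send each job to the machine of its slot.
The job in the first slot of a machine has size at most $U$. The job in slot
$k+1$ is no larger than any job that overlaps slot $k$. Its size is therefore
at most the fractional load in slot $k$ divided by $1-\eps$. The total load is
at most
\[
U+\frac{(1+\eps)U}{1-\eps}=\frac{2(1+\eps)}{1-\eps}\lambda^*\le(2+8\eps)\lambda^* .
\]
Replacing $\eps$ by $\eps/8$ completes the proof.
\end{proof}

\section{Distributed Matching with Slack}\label{sec:matching}

\subsection{The Objects of Interest}

Suppose that every slot has total weight at most $\kappa<1$, and fix a matching.
Its \emph{residual digraph} has the jobs and the unmatched slots as vertices. We
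call the unmatched slots \emph{sinks}. Each edge $(\sigma,j)$ of $H$ gives an
arc of weight $z_{\sigma j}$ out of $j$. The arc leads to $\sigma$ if $\sigma$ is
a sink, and to the job matched to $\sigma$ otherwise.

A \emph{walk} follows arcs at random according to their weights, and stops if
it reaches a sink. Let $P$ be the matrix of arc weights, with zero rows for the
sinks. Then $P^t(u,v)$ is the probability that the walk from $u$ visits $v$ at
step $t$. Each column of $P$ sums to at most $\kappa$, so
\begin{equation}\label{eq:spread}
\sum_uP^t(u,v)\le\kappa^t\qquad\text{for every vertex $v$ and every }t\ge0 .
\end{equation}

Call a set of arcs a \emph{shift} if each vertex has at most one incoming and at
most one outgoing arc in it, and each job with an incoming arc also has an
outgoing arc. To \emph{apply} a shift, move every job that has an outgoing arc
to the slot that defines this arc. Distinct jobs move to distinct slots, and
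each such slot was free or is being vacated. So the result is a matching. It
covers all jobs that were covered before, and all jobs with an outgoing arc.

\subsection{An Algorithm with Polynomial Dependence on $1/\eps$}

\begin{proof}[Proof of Theorem~\ref{thm:matching}(a)]
Let $\kappa=1-\eps$, $\rho=\eps^2/4$ and $T=\lceil\eps^{-1}\ln(4n)\rceil$. Start
with the empty matching and repeat the following phase. Each unmatched job
independently launches a walk with probability $\rho$. The walks run
simultaneously for $T$ steps. Walks that reach the same vertex at the same step
are all dropped. A walk \emph{survives} if it reaches a sink without being
dropped, and none of its visits to a vertex is followed by a visit of another
walk to that vertex. Surviving walks are vertex-disjoint. We erase their loops
and apply the resulting shift.

A vertex holds at most one walk at each step. So we can run the walks in $O(T)$
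rounds, and test survival in $O(T)$ more by retracing them backwards in time.
To erase the loops of a survivor, start at its origin and always follow its
last exit from the current vertex. Thus a phase takes $O(T)$ rounds.

For the analysis, sample each launched walk in full, ignoring drops. Fix a job
that launches. By~\eqref{eq:spread}, its walk fails to reach a sink within $T$
steps with probability at most $n\kappa^T\le1/4$. Given this walk, the
probability that another walk visits its $t$-th vertex at a step $t'\ge t$, for
some $t$, is at most
\[
\sum_{t\ge0}\sum_{t'\ge t}\rho\kappa^{t'}=\rho/\eps^2=1/4 .
\]
If neither event occurs, the walk survives. Hence each phase matches a given
unmatched job with probability at least $\rho/2$, and $O(\eps^{-2}\log n)$
phases suffice.
\end{proof}

\subsection{Reducing the Degrees}

We now turn to part (b). The first step is a form of the partial resampling of
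Harris and Srinivasan~\cite{HS19}. Every resampled set will contain a newly
arrived element, which lets us bound the number of parallel steps.

\begin{lemma}\label{lem:sparse}
In $\poly(1/\eps)\log n$ rounds, with probability $1-n^{-c}$, we can replace $z$
by weights of slack $\eps/2$ that are supported on a subgraph of maximum degree
at most $K$, where $4/\eps\le K\le\poly(1/\eps)$.
\end{lemma}
\begin{proof}
Choose a positive integer $d=O(\eps^{-1}\log\eps^{-1})$ such that
$\eta=(1-\eps/4)^d$ satisfies $2e(d+1)^2\eta\le1$. Put $K=4d/\eps$ and
$C=K-2d=(1-\eps/2)K$. Each job $j$ has $K$ balls. When one of its balls $b$ is
thrown, it lands in slot $\sigma$ with probability $p_{b\sigma}=z_{\sigma j}$.
Thus $\sum_bp_{b\sigma}\le K-4d$ for each slot.

In step $1$ all balls are thrown. In each step, as long as a slot $\sigma$ holds
more than $C$ balls, it performs a \emph{release} $(\sigma,b,X)$. Here the
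\emph{trigger} $b$ is the first ball, in a fixed order, among the balls it holds
that arrived in this step. Such a ball exists, since at most $C$ balls remain
from earlier steps. The set $X$ consists of $d$ of the other balls it holds,
chosen uniformly at random. These $d+1$ balls leave the slot and are thrown
again in the next step. A step takes $O(K)$ rounds. Once a step has no release,
the ball counts divided by $K$ are the required weights.

Give a possible release the weight
$w(\sigma,b,X)=\binom Cd^{-1}p_{b\sigma}\prod_{b'\in X}p_{b'\sigma}$. The
releases with a given trigger have total weight at most
\[
\frac{(K-4d)^d}{d!\binom Cd}\le\Big(\frac{K-4d}{K-3d}\Big)^d\le\eta .
\]
In the same way, those with a given ball in $X$ have total weight at most
$d\eta$.

Suppose a release happens in step $t$, and call it the root. We form a witness
in the manner of Moser and Tardos~\cite{MT10}. A \emph{chain} is a sequence of
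releases in increasing steps that ends at the root, in which consecutive
releases share a ball. Let $I_k$ be the set of releases from which the longest
chain has $k$ links. The trigger of a release in step $s>1$ was released in step
$s-1$. So $I_0,\dots,I_{t-1}$ are nonempty. Each release in $I_{k+1}$ shares a
ball with one in $I_k$. Also, every earlier release that shares a ball with a
member of $I_k$ lies in a layer of larger index. Hence the sequence
$(I_0,I_1,\dots)$ determines which throw of each ball takes part in each listed
release, and all these throws are distinct.

A fixed sequence of layers occurs with probability at most the product of the
weights of its releases. To see this, sample all throws in advance. The listed
throws land correctly with probability equal to the product of the factors
$p_{b\sigma}$. Now condition on all throws. Each listed trigger throw acts as a
trigger at most once. When it does, the fresh random set equals the listed set
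with conditional probability at most $\binom Cd^{-1}$.

The releases that share a ball with a layer $I$ have total weight at most
$(d+1)^2\eta|I|$. Summing over all sets $I'$ of such releases, including the
empty set, gives
\[
\sum_{I'}e^{|I'|}\prod_{Q\in I'}2w(Q)\le\exp\big(2e(d+1)^2\eta|I|\big)\le e^{|I|}.
\]
By induction on the number of layers, the sum of $\prod 2w(Q)$ over all
sequences of layers that can follow $I$ is at most $e^{|I|}$. Our witness has at
least $t-1$ releases besides the root, and all possible roots have total weight
at most $Kn$. So step $t$ has a release with probability at most $2^{1-t}eKn$.
It suffices to run $O(\log(Kn))$ steps.
\end{proof}

\subsection{Matching through Hubs}

From now on $H$ is the subgraph from Lemma~\ref{lem:sparse}, and
$\kappa=1-\eps/2$. \emph{Distance} means half the distance in $H$, rounded up.
This is a metric, and each residual arc has length at most $1$ in it. With
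$D=2K^2$, a ball of radius $r$ has at most $D^r$ nodes. For a large absolute
integer constant $c_0$, put
\[
g=\Big\lceil\frac{2\ln D}{\eps}\Big\rceil,\qquad \Lambda=c_0g,\qquad
\Gamma=32g\Lambda,\qquad W=5g\Gamma .
\]
Then $1/(1-\kappa)\le g\le D$ and $\kappa^g\le1/D$. Consequently
\begin{equation}\label{eq:params}
\kappa^\Lambda\le D^{-c_0},\qquad \kappa^\Gamma\le D^{-32\Lambda},\qquad
\kappa^W\le D^{-5\Gamma},\qquad W\le160c_0D^3 .
\end{equation}
Each node can learn everything within distance $O(W)$ in
$D^{O(W)}=2^{\poly(1/\eps)}$ rounds. We use the Local Lemma in the following form.

\begin{lemma}[Moser and Tardos~\cite{MT10}]\label{lem:lll}
Let the nodes of $H$ hold independent random variables, each with $D^{O(W)}$
possible values. Let each node be responsible for $D^{O(W)}$ bad events, each
determined by variables within distance $O(W)$ of that node. Suppose that for
each bad event, the events that share a variable with it, itself included, have
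total probability at most $1/8$. Then an outcome avoiding all bad events can be
found in $D^{O(W)}\log(n/\xi)$ rounds with probability $1-\xi$.
\end{lemma}
\begin{proof}
With $x(\mathcal E)=2\Pr[\mathcal E]$ we have
$\Pr[\mathcal E]\le\frac23x(\mathcal E)\prod_{\mathcal E'}(1-x(\mathcal E'))$,
where $\mathcal E'$ ranges over the other events that share a variable with
$\mathcal E$. Each step of the parallel algorithm of~\cite{MT10} resamples a
maximal independent set of violated events. Under the above condition, their
analysis shows that a $k$-th step is needed with probability at most
$(2/3)^k\sum_{\mathcal E}x(\mathcal E)/(1-x(\mathcal E))$. The dependency graph
has degree $D^{O(W)}$. We color it once with $D^{O(W)}$ colors by repeated
random trials. Each maximal independent set is then found by going through the
color classes.
\end{proof}

\begin{lemma}[One Batch]\label{lem:batch}
Given a matching and a set $Y$ of unmatched jobs at pairwise distance more than
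$4W$, we can find a shift in which every job of $Y$ has an outgoing arc. This
takes $D^{O(W)}\log(n/\xi)$ rounds and succeeds with probability $1-\xi$.
\end{lemma}

\subsubsection{The Algorithm and Description}

\begin{framed}
\noindent\textbf{Algorithm 3:} \texttt{InsertBatch}$(Y)$
\begin{enumerate}[nosep]
\item Choose a set of jobs, the \emph{hubs}, at pairwise distance more than
$4\Lambda$, such that every job has a directed path of at most $\Gamma$ arcs to
a hub or a sink. Fix one such path for each job.
\item The \emph{sources} are the jobs of $Y$ and the hubs at distance more than
$4\Lambda$ from $Y$.
\item Each source $h$ samples a walk $\omega_h$ of $W$ steps, or fewer if it
reaches a sink. Let $v_h$ be its last vertex. If $v_h$ is a job, the path fixed
for $v_h$ is the \emph{connector} of $h$. Resample by Lemma~\ref{lem:lll} until
none of the following events holds, for any distinct sources $h,h'$.
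\begin{enumerate}[nosep,label=(B\arabic*)]
\item $\omega_h$ and $\omega_{h'}$ share a vertex.
\item $\omega_{h'}$ visits the connector of $h$ at a step $t\ge\Lambda$.
\item $v_h$ and $v_{h'}$ are jobs within distance $4\Gamma$ of each other.
\item $v_h$ is a job within distance $2\Gamma$ of $Y\cup\{h\}$.
\end{enumerate}
\item The \emph{route} of $h$ is $\omega_h$ followed by its connector, if it has
one. Stop the connector at its first vertex $v$ that lies on the walk of
another source $h'$, if there is such a vertex. In that case $h$ \emph{feeds}
$h'$ at $v$.
\item If $h'$ is fed at $v$, delete the part of its route before its first
visit to $v$. Erase the loops of every route, and output all remaining arcs.
\end{enumerate}
\end{framed}

\subsubsection{Correctness of Algorithm 3}

\begin{claim}\label{clm:hubs}
The hubs of Step 1 can be found by one application of Lemma~\ref{lem:lll}.
\end{claim}
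\begin{proof}
Put $B=D^{8\Lambda}$. Mark each job independently with probability $1/B$. A hub
is a marked job with no other marked job within distance $4\Lambda$. For each
job $u$ that has no path of at most $\Gamma$ arcs to a sink, the bad event is
that it has no such path to a hub.

The walk from such a job $u$ is still at a job after $\Gamma$ steps. By
\eqref{eq:spread} and~\eqref{eq:params}, it has at least
$\kappa^{-\Gamma}\ge B^4$ possible positions at that step. Among them we can
greedily select $B^3$ jobs at pairwise distance more than $8\Lambda$. These are
hubs independently, each with probability at least
$B^{-1}(1-1/B)^{B-1}\ge1/(eB)$. So the bad event has probability at most
$e^{-B^2/e}$. It depends only on marks within distance
$\Gamma+4\Lambda\le2\Gamma$ of $u$. Hence it shares variables with at most
$D^{4\Gamma}=B^{16g}$ events. Since $g\le D\le B^{1/8}$, we have
$B^{16g}e^{-B^2/e}\le1/8$.
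\end{proof}

\begin{claim}\label{clm:walks}
For each source $h$, the events (B1)--(B4) that involve $\omega_h$ have total
probability at most $1/16$.
\end{claim}
\begin{proof}
The sources are at pairwise distance more than $4\Lambda$. All the estimates
below use~\eqref{eq:spread} and the independence of distinct walks.

\emph{(B1).} Suppose $\omega_h(t)=\omega_{h'}(t')$. Given $\omega_h$, the
expected number of such coincidences with $t'\ge\Lambda$, over all $h'\neq h$,
is at most $(W+1)\sum_{t'\ge\Lambda}\kappa^{t'}\le(W+1)g\kappa^\Lambda$.

If $t'<\Lambda$, then $t>3\Lambda$ by the separation of the sources. Fix such a
$t$, and condition on $u=\omega_h(t-\Lambda)$. The source $h'$ must be within
distance $2\Lambda$ of $u$, so there is at most one candidate. Given the walk of
this candidate, $\omega_h(t)$ is among its first $\Lambda$ vertices with
probability at most $\Lambda\kappa^\Lambda$. Summing over $t$ gives
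$W\Lambda\kappa^\Lambda$.

\emph{(B2).} The connector of $h$ has at most $\Gamma+1$ vertices. So the events
that another walk visits it at a step $t\ge\Lambda$ have total probability at
most $(\Gamma+1)g\kappa^\Lambda$. In the other direction, the connector of $h'$
can meet $\omega_h$ only if $\omega_{h'}$ makes $W$ steps and ends within
distance $\Gamma$ of $\omega_h$. These events have total probability at most
$(W+1)D^\Gamma\kappa^W$.

\emph{(B3).} Given $v_h$, the total probability is at most
$D^{4\Gamma}\kappa^W$.

\emph{(B4).} A job of $Y$ within distance $2\Gamma$ of $v_h$ is within distance
$2W$ of $h$. At most one job of $Y$ is that close to $h$. So the probability is
at most $2D^{2\Gamma}\kappa^W$.

By~\eqref{eq:params}, the sum of all these bounds is
$O(W^2D^{-c_0})=O(c_0^2D^{6-c_0})$, with an absolute implied constant. This is
at most $1/16$ when $c_0$ is large enough.
\end{proof}

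\begin{claim}\label{clm:shift}
If none of (B1)--(B4) holds, the output is a shift in which every job of $Y$
has an outgoing arc.
\end{claim}
\begin{proof}
We first check that every source feeds another source or has a route that ends
at a sink. Suppose the full connector of $h$ ends at a hub $h'$. Then $h'$ is
within distance $\Gamma$ of $v_h$. Since (B4) fails, $h'\ne h$, and $h'$ is at
distance more than $\Gamma\ge4\Lambda$ from $Y$. So $h'$ is a source. It lies on
its own walk, so $h$ feeds some source.

If $h$ feeds $h'$, then $v_h$ is within distance $\Gamma+\Lambda\le2\Gamma$ of
$h'$, because (B2) fails. Since (B4) fails, $h'\notin Y$. Since (B3) fails, no
second source feeds $h'$. Thus Step 5 is well defined, and the route of each job
of $Y$ still starts at that job.

The walks are pairwise disjoint because (B1) fails. The connectors are pairwise
disjoint because (B3) fails. A stopped connector meets the walks of other
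sources only in its last vertex. After Step 5, therefore, the routes are simple
paths, and a vertex lies on more than one of them only if some $h$ feeds some
$h'$ there. Such a vertex lies on exactly two paths: it ends the path of $h$ and
starts the path of $h'$. Hence all in-degrees and out-degrees are at most $1$.

Finally, the path of a source starts on that source's walk, and ends at a sink
or on another walk. So if it starts at a job, it has at least one arc. It
follows that every job of $Y$, and every job at which a path ends, has an
outgoing arc.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:batch}]
Step 1 is covered by Claim~\ref{clm:hubs}. Each event of Step 3 involves at most
two walks, and can occur only if their sources are within distance $O(W)$. By
Claim~\ref{clm:walks}, Lemma~\ref{lem:lll} applies. The other steps use only
information within distance $O(W)$. The output is correct by
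Claim~\ref{clm:shift}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:matching}(b)]
Apply Lemma~\ref{lem:sparse}. Then color the jobs with $16D^{4W}$ colors, so
that distinct jobs within distance $4W$ have distinct colors.
Lemma~\ref{lem:lll} finds such a coloring: use uniformly random colors and one
bad event for each such pair. Start with the empty matching and treat the
colors in turn. For each color, let $Y$ be its unmatched jobs, and apply the
shift from Lemma~\ref{lem:batch} with $\xi=n^{-c}/(16D^{4W})$. At the end all
jobs are matched, except with probability $O(n^{-c})$. The number of rounds is
$D^{O(W)}\log n=2^{\poly(1/\eps)}\log n$.
\end{proof}

\appendix
\section{The Lower Bound}

The following is a standard symmetry argument, of the kind used for coloring
and orienting trees~\cite{Lin92,BE10}. We include it so that the tightness
claim in Theorem~\ref{thm:intro} can be checked here.

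\begin{theorem}\label{thm:lower}
Fix $\alpha\ge1$. Suppose an algorithm outputs, with probability at least $3/4$,
a fractional assignment with maximum load at most $\alpha\lambda^*$. Then it
needs $\Omega(\log N)$ rounds. This holds even with unbounded messages, on trees
of bounded degree with unit sizes.
\end{theorem}
\begin{proof}
Fix an integer $d>16\alpha$. Take a rooted tree of depth $h$ in which every
vertex of depth less than $h$ has degree $d$. Its vertices are the machines.
Subdivide each edge by a job of size $1$. Then $h=\Theta(\log N)$. Sending each
job to its deeper machine shows that $\lambda^*=1$.

Choose identifiers and port numbers uniformly at random, and suppose the
algorithm runs for at most $2h-5$ rounds. Let $j$ be a job between the root $i$
and a child $i'$. The views of $i$ and $i'$, with the edge to $j$ distinguished,
have the same distribution. So $x_{ij}$ and $x_{i'j}$ have the same
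distribution. In a correct output one of them is at least $1/2$. Hence
$\Pr[x_{ij}\ge1/2]\ge3/8$.

Let $X$ be the number of jobs with $x_{ij}\ge1/2$ at the root. Then
$\mathbb E X\ge3d/8$. On the other hand $X\le d$ always, and $X\le2\alpha$ in a
correct output. So $\mathbb E X\le2\alpha+d/4$. This gives $d\le16\alpha$, a
contradiction.
\end{proof}

\end{document}
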